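\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{\textbf{BRST-BV Quantum Actions for Constrained Mixed-Symmetric Integer HS Fields in Pauli--Lubanski Gauges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local non-minimal BRST--BV quantum action is constructed for a constrained massless or massive bosonic higher-spin (HS) field with an arbitrary Young diagram in $d$-dimensional Minkowski space. It uses first-order gauge conditions for which the Faddeev--Popov operator equals $\alpha p^2+\beta W$ at every stage of reducibility, where $W$ is the Pauli--Lubanski Casimir operator. For one row these contain the two-parameter gauges of Burd\'{\i}k and Reshetnyak. We find all inadmissible values of the parameters, obtain the Green's functions in closed form, and show that the vacuum functional and the current exchange count exactly the physical polarizations. The construction requires the antibracket to remain non-degenerate on the trace constraints. We decide this question for all diagrams and dimensions. This classifies the Weyl-like symmetries of Young-irreducible Labastida fields with any number of rows, a problem left open by Campoleoni, Francia, Mourad and Sagnotti.
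\end{abstract}

\section{Introduction}

Most string excitations, and most gauge fields of the tensionless limit \cite{ST}, are tensors of mixed symmetry. Their free Lagrangians, generalizing those of Fronsdal \cite{Fronsdal}, were found by Labastida \cite{Labastida} and analysed in \cite{BB,CFMS}. A constrained BRST formulation, in which trace and Young conditions are imposed off shell, is known for every Young diagram \cite{AGT,Resh,Chek}. For recent developments see \cite{Resh26,Met26}.

For totally symmetric (TS) massless fields, Burd\'{\i}k and Reshetnyak \cite{BR} quantized this formulation by the Batalin--Vilkovisky (BV) method \cite{BV}. Their gauge has a parameter $\xi$, which weights the gauge-fixing term, and a second parameter, which deforms the de Donder condition itself. The Green's function is left there as the inverse of an operator, and the parameters for which the inverse exists are not determined. Other results on TS quantum actions and propagators are in \cite{FMS,Met14,Lind}.

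For mixed symmetry the gauge transformations are reducible. The Feynman gauge for general representations, and the orthosymplectic structure used below, are due to Siegel and Zwiebach \cite{SZ}. Asano and Kato constructed analogues of the $R_\xi$-gauges in string field theory and applied them to mixed-symmetric tensors \cite{AK}; see also \cite{Asano}. We know of no mixed-symmetric counterpart of the second parameter of \cite{BR} with an explicitly invertible ghost operator.

The trace constraints raise a further question. The scalar product is indefinite, so its restriction to the constraint surface may be degenerate. The antibracket is then undefined, and the action has extra algebraic, or Weyl-like, symmetries. These were discovered in \cite{CFMS}, where two-row fields were analysed in detail. For more rows two families of examples were found, and the full classification was left open \cite{CFMS,Camp}.

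We solve the following problems for bosonic fields with an arbitrary Young diagram:
\begin{enumerate}
\item Construction of a local quantum action in gauges extending those of \cite{BR}, with a necessary and sufficient condition of admissibility and explicit Green's functions (Statements 1 and 2);
\item Determination of all diagrams and dimensions for which the constrained fields exist, and of all those for which the antibracket degenerates (Statement 3).
\end{enumerate}

Section~\ref{min} prepares the minimal BRST--BV action, and Section~\ref{nonmin} adds the non-minimal sector. The gauge is fixed and the kinetic operator inverted in Section~\ref{gf}. Section~\ref{weyl} treats the second problem, and Section~\ref{concl} summarizes the results.

We take $\eta_{\mu\nu}=\mathrm{diag}(-,+,\dots,+)$, opposite to \cite{BR}, and put $p_\mu=-i\partial_\mu$, $l_0=p^2$. The brackets $[\,,]$ and $\{\,,\}$ always mean the commutator and the anticommutator. The diagram $\lambda=(s_1,\dots,s_k)$, $k\ge1$, has columns of heights $h_1=k\geq h_2\geq\dots$, with $h_a=0$ for $a>s_1$. We write
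\begin{equation}\label{not}
c_D(\lambda)=\sum_i s_i(s_i+D-2i),\qquad x_a=h_a-a+2-\frac d2 .
\end{equation}
Thus $c_D$ is the quadratic Casimir eigenvalue of $O(D)$, and $x_1>x_2>\dots$

\section{Constrained BRST-BFV and BRST-BV Lagrangians for arbitrary Young diagrams}\label{min}

A massless particle of type $\lambda$ exists when $\lambda$ labels a representation of $O(d-2)$, that is, when
\begin{equation}\label{phys}
h_1+h_2\le d-2 .
\end{equation}
We assume this until Section~\ref{weyl}, and denote the dimension of the representation by $n_\lambda$.

Let $\cF$ be the Fock space of oscillators with $[a_i^\mu,a_j^{+\nu}]=\delta_{ij}\eta^{\mu\nu}$ and $\{\eta_i,\cP_j^+\}=\{\cP_i,\eta^+_j\}=\delta_{ij}$, where $i,j=1,\dots,k$. The BRST-extended Young and trace operators are
\[
t_{ij}=a_i^+\!\cdot a_j+\eta_i^+\cP_j+\cP_i^+\eta_j,\qquad
L_{ij}=a_i\cdot a_j+\cP_i\eta_j+\cP_j\eta_i .
\]
The conditions $t_{ij}v=s_i\delta_{ij}v$ for $i\le j$ define a subspace $\cF_\lambda$, on which the Fock product is non-degenerate. It is the space of tensors of type $\lambda$ over the superspace $V=\mathbb C^{d|2}$. The constraint surface is
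\[
\cH=\{v\in\cF_\lambda:\ L_{ij}v=0\}.
\]
Real fields are those fixed by complex conjugation combined with $a_i^{+}\to-a_i^{+}$.

With repeated row indices summed, the operators
\begin{gather*}
S^{\mu\nu}=a_i^{+\mu}a_i^\nu-a_i^{+\nu}a_i^\mu,\qquad
\Gamma_+^\mu=\eta_i^+a_i^\mu+a_i^{+\mu}\eta_i,\qquad
\Gamma_-^\mu=\cP_i^+a_i^\mu-a_i^{+\mu}\cP_i,\\
J_+=\eta_i^+\eta_i,\qquad J_-=\cP_i^+\cP_i,\qquad N=[J_+,J_-]=\eta_i^+\cP_i-\cP_i^+\eta_i
\end{gather*}
generate $osp(d|2)$ and commute with $t_{ij}$ and $L_{ij}$. The ghost number $N$ forms $sl(2)$ with $J_\pm$. The operators $D_\pm=p\cdot\Gamma_\pm$ satisfy
\begin{equation}\label{alg}
D_+^2=l_0J_+,\qquad [J_\pm,D_\pm]=0,\qquad [J_\pm,D_\mp]=D_\pm ,
\end{equation}
and $D_+$, $J_\pm$ are Hermitian. The BRST operator and the BRST--BV action are \cite{AGT,Resh}
\begin{equation}\label{SC}
Q=\eta_0l_0+D_+-J_+\frac{\partial}{\partial\eta_0},\qquad
S_{C}=\frac12\int d\eta_0\,\langle\Phi|Q|\Phi\rangle ,
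\end{equation}
where the field-antifield vector $\Phi$ takes values in $\cH\oplus\eta_0\cH$. Integration over space-time is implied in all actions.

\paragraph{Resolution of the constraints.} The Casimir operators of the Lorentz algebra and of $osp(d|2)$ are
\begin{equation}\label{cas}
\Omega=-\tfrac12S^{\mu\nu}S_{\mu\nu},\qquad
\widehat\Omega=\Omega-[\Gamma_+^\mu,\Gamma_{-\mu}]-N^2-2\{J_+,J_-\}.
\end{equation}
On $\cF_\lambda$ they obey the standard dual pair identity $\widehat\Omega=c_{d-2}(\lambda)-L^+_{ij}L_{ij}$.

Let $T_m$ be the set of diagrams $\mu$ obtained from $\lambda$ by removing $2m$ boxes, at most $m$ of them from the first column. If $r_a$ boxes are removed from column $a$, then
\[
c_{d-2}(\lambda)-c_{d-2}(\mu)=\sum_a r_a(r_a-2x_a)\ \ge\ \sum_a r_a^2-2r_1(x_1+x_2)>0 .
\]
Here we used $x_a\le x_2<0$ for $a\ge2$, and $x_1+x_2=h_1+h_2+1-d<0$. We may therefore define, as was done for ordinary tensors in \cite{BGH},
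\begin{equation}\label{Pi}
\Pi=\prod_{m\ge1}\prod_{\mu\in T_m}\frac{\widehat\Omega-c_{d-2}(\mu)}{c_{d-2}(\lambda)-c_{d-2}(\mu)} .
\end{equation}
Suppose that all $(m+1)$-fold traces of $v\in\cF_\lambda$ vanish. Its $m$-fold traces are then traceless, and by the Pieri rule their Young types lie in $T_m$. Since $\widehat\Omega$ commutes with traces, the factors with $\mu\in T_m$ map $v$ to a vector with vanishing $m$-fold traces. By descending induction $\Pi\cF_\lambda\subset\cH$. Also $\Pi$ is Hermitian and equals $1$ on $\cH$. Hence it is the orthogonal projector onto $\cH$, and the product on $\cH$ is non-degenerate.

\paragraph{Minimal action.} The $sl(2)$ decomposition of the constraint surface is
\[
\cH=\bigoplus_{n=0}^k\bigoplus_{m=0}^nJ_+^mE_n,\qquad E_n=\{v\in\cH:\ J_-v=0,\ Nv=-nv\}.
\]
For $u,v\in E_n$ put
\begin{equation}\label{RK}
Kv=\frac{D_-v}{n+1},\qquad Rv=D_+v-J_+Kv,\qquad (u,v)=\langle u|J_+^n|v\rangle .
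\end{equation}
By (\ref{alg}), $Kv\in E_{n+1}$ and $Rv\in E_{n-1}$, with $E_{-1}=0$. The forms $(\,,)$ are non-degenerate, and $\dagger$ denotes the adjoint with respect to them. The $sl(2)$ components of $D_+^2v=l_0J_+v$, and the hermiticity of $D_+$, give
\begin{equation}\label{RK2}
R^2=K^2=0,\qquad RK+KR=l_0\ \text{ on }E_n\ (n\ge1),\qquad R^\dagger=K .
\end{equation}
On $E_0$ the operator $F=l_0-RK$ therefore satisfies $F^\dagger=F$, $FR=0$ and $F^2=l_0F$. The ghost-free part of a vector in $E_0$ is a Labastida double-traceless tensor and determines the vector (see \cite{AGT} and Section~\ref{weyl}). On this tensor $F$ acts as the Labastida operator
\begin{equation}\label{Lab}
F=l_0-l_i^+l_i+\tfrac12\,l_i^+l_j^+\,a_i\cdot a_j,\qquad l_i=p\cdot a_i .
\end{equation}

Now let $U=\eta_0\,\im J_-$. The form $\langle u|J_+|u'\rangle$ is non-degenerate on $\im J_-$ and has no derivatives. So $U\oplus QU$ consists of auxiliary fields and their antifields, and it decouples from (\ref{SC}). Its orthogonal complement is spanned by $\iota v=v+\eta_0Kv$ and $\iota^*v=\eta_0J_+^nv$ with $v\in E_n$. One has $Q\iota v=\iota Rv$ for $n\ge1$, $Q\iota v=\iota^*Fv$ for $n=0$, and $Q\iota^*v=-\iota^*Kv$. Eliminating the auxiliary fields and absorbing signs into the antifields, we obtain
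\begin{equation}\label{Smin}
S_{\min}=\tfrac12(\phi,F\phi)+\sum_{n=1}^k(RC_n,C^*_{n-1}),\qquad C_n\in E_n,\quad C_0=\phi .
\end{equation}

\paragraph{Spin content.} The operator $L_{ij}^+L_{ij}$ is a sum of contractions of two indices, each followed by insertion of the metric of $V$. Hence, for $g\in O(d)\times Sp(2)$, the supertrace of $g\Pi$ is a polynomial in the $\mathrm{str}_Vg^m$, $m\geq1$. Its coefficients depend on $V$ only through $D=\mathrm{sdim}\,V$. They are rational in $D$, with no poles for $D\ge h_1+h_2$. For $V=\mathbb C^D$ with $D$ large, this polynomial is the universal orthogonal character $o_\lambda$, whose coefficients do not depend on $D$ \cite{KT}. Therefore $\mathrm{str}_{\cH}\,g=o_\lambda(g)$. At $g=1$ this gives
\begin{equation}\label{sdim}
\sum_n(-1)^n(n+1)\dim E_n=n_\lambda .
\end{equation}

Next apply the branching rule $o_\lambda[X+Y]=\sum_\nu o_\nu[X]\,s_{\lambda/\nu}[Y]$ to $V=\mathbb C^{d-1}\oplus\mathbb C^{1|2}$. It shows that the $O(d-1)$ type $\nu\subset\lambda$ occurs in $\cH$, with Grassmann parity $|\lambda|-|\mu|$, for every diagram $\mu$ such that
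\[
\max(\nu_i,s_i-2)\le\mu_i\le\min(s_i,\nu_{i-1}),\qquad \nu_0=\infty ,
\]
and that nothing else occurs. There are no cancellations, because parity equals $N$ modulo $2$. The type $\nu=\lambda$ occurs once, in $E_0$. If $\nu\ne\lambda$, the first row with $\nu_i<s_i$ allows both $\mu_i=s_i$ and $\mu_i=s_i-1$, so both parities occur. Thus the $O(d-1)$ types present in $E_1\oplus\dots\oplus E_k$ are exactly
\begin{equation}\label{Sigma}
\Sigma_\lambda=\{\nu\subsetneq\lambda:\ \nu_i\ge s_{i+1}-2\ \text{ for all }i\}.
\end{equation}

\section{Non-minimal BRST-BV Lagrangians for reducible gauge symmetry}\label{nonmin}

For $k>1$ a single antighost and a single Nakanishi--Lautrup field do not suffice. We collect the required fields in the spaces
\[
\cE_g=E_g\oplus E_{g+2}\oplus E_{g+4}\oplus\dots
\]
From here on the $E_n$ are treated as even vector spaces, and the parity of a field is its ghost number modulo $2$. For each $g\ge1$ we add
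\[
\begin{array}{||c||c|c|c|c|}\hline
\text{field}&\overline C_g&b_g&Y_{g-1}&y_g\\ \hline
\text{values in}&\cE_g&\cE_g&\cE_{g+1}&\cE_{g+1}\\ \hline
\text{ghost number}&-g&1-g&g-1&g\\ \hline
\end{array}
\]
Each $E_n$ enters $n$ trivial pairs, as the BV triangle requires \cite{BV}. The BRST transformations are
\begin{equation}\label{brst}
\bs C_{g-1}=RC_g,\qquad \bs Y_{g-1}=y_g,\qquad \bs\overline C_g=b_g,\qquad \bs y_g=\bs b_g=0 .
\end{equation}
Denote all fields by $\phi^A$. Since $\bs^2=0$ and $FR=0$, the action
\begin{equation}\label{Snm}
S_0=\tfrac12(\phi,F\phi)+\sum_A(\bs\phi^A,\phi_A^*)
\end{equation}
solves the master equation. We combine ghosts and extra ghosts into $u_g=C_g\oplus Y_g\in\cE_g$, $g\ge0$.

\section{Pauli--Lubanski gauges and BRST-invariant quantum action}\label{gf}

A gauge is specified by first-order operators $\chi:E_{n-1}\to E_n$, and its Faddeev--Popov operator is $M=R\chi+\chi R$. The spaces $E_n$ contain $O(d-1)$ types with multiplicities, so covariance alone does not diagonalize $M$. We shall choose $\chi$ so that $M$ is a Casimir operator of the Poincar\'e algebra.

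The Pauli--Lubanski operator is
\[
W=l_0\Omega+(S^{\mu\nu}p_\nu)(S_{\mu\rho}p^\rho).
\]
For $l_0\ne0$ it is $l_0$ times the Casimir operator of the stabilizer $O(d-1)$ of $p$. It is Hermitian and commutes with $R$, $K$ and $\Omega$.

Take $p$ to be the unit vector along a spatial axis $\|$. Let $m$ label the other directions, and put $S^m=S^{m\|}$. Then $\Omega=W-S^mS_m$, and the oscillator algebra gives
\[
[D_\pm,S^m]=-\Gamma^m_\pm,\qquad \{D_+,\Gamma_-^m\}=-S^m .
\]
Hence $[D_-,\Omega]=\{\Gamma_-^m,S_m\}$ and $\{D_+,[D_-,\Omega]\}=-2S^mS_m-[\Gamma_+^m,\Gamma_{-m}]$. We eliminate the last term using (\ref{cas}). By covariance and homogeneity, the resulting polynomial identity holds for all $p$:
\begin{equation}\label{key}
\{D_+,[D_-,\Omega]\}=l_0\big(\Omega+\widehat\Omega+N^2+2\{J_+,J_-\}\big)+[D_+,D_-]-2W .
\end{equation}

Apply (\ref{key}) to $E_n$, $n\ge1$, and discard $\im J_+$. Using (\ref{alg}), (\ref{RK}) and $c=c_{d-2}(\lambda)$, we get
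\begin{multline*}
(n+1)R[K,\Omega]+n[K,\Omega]R-[R,\Omega]K\\
=l_0\big(\Omega+c+n(n+2)\big)+(n+2)RK-nKR-2W .
\end{multline*}
Substituting $l_0=RK+KR$ and collecting terms gives
\begin{align*}
2W={}&R\big[(n+2)\Omega K-(n+1)K\Omega+(c+(n+1)(n+2))K\big]\\
&+\big[(n+1)\Omega K-nK\Omega+(c+n(n+1))K\big]R .
\end{align*}
The two brackets are the same expression at consecutive values of $n$. Since $\Omega$ contains no derivatives, we have proved the following.

\medskip\noindent\textbf{Statement 1.} \emph{For real $\alpha,\beta$ define local first-order operators $\chi:E_{n-1}\to E_n$ by
\begin{equation}\label{chi}
\chi=\alpha K+\frac\beta2\Big[(n+1)\,\Omega K-n\,K\Omega+\big(c_{d-2}(\lambda)+n(n+1)\big)K\Big].
\end{equation}
Then on every $E_n$ with $n\ge1$,}
\begin{equation}\label{FP}
M=R\chi+\chi R=\alpha\,l_0+\beta\,W .
\end{equation}

By (\ref{Sigma}), $M$ is invertible on $E_1\oplus\dots\oplus E_k$ at $l_0\ne0$ if and only if
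\begin{equation}\label{adm}
\alpha+\beta\,c_{d-1}(\nu)\ne0\qquad\text{for all }\nu\in\Sigma_\lambda .
\end{equation}
This holds in particular for $\alpha>0$, $\beta\ge0$. With $w,w'$ running over the distinct numbers $c_{d-1}(\nu)$, $\nu\in\Sigma_\lambda$, the inverse is
\begin{equation}\label{Minv}
M^{-1}=\frac1{l_0}\sum_w\frac1{\alpha+\beta w}\prod_{w'\ne w}\frac{W/l_0-w'}{w-w'} .
\end{equation}

\paragraph{Gauge fermion.} We do not require $\chi^2=0$. This is possible because we couple the extra ghosts through $R$ in place of $\chi^\dagger$. Define $A:\cE_g\to\cE_{g+1}$ and $B:\cE_{g+1}\to\cE_g$ by
\[
A(C\oplus Y)=\chi C+(R+\chi)Y,\qquad B=R+\chi .
\]
On $\cE_g$ with $g\ge1$ put $\Delta=(R+\chi)^2=M+\chi^2$. From $R^2=0$ we have there
\begin{equation}\label{AB}
AB=\Delta,\qquad BAu_g+\chi RC_g=\Delta u_g .
\end{equation}
The gauge fermion is
\begin{equation}\label{Psi}
\Psi=\big(\overline C_1,\,Au_0-\tfrac\xi2b_1\big)+\sum_{g\ge1}\big(\overline C_{g+1},\,Au_g-y_g\big).
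\end{equation}
Shifting $\phi_A^*\to\phi_A^*+\delta\Psi/\delta\phi^A$ in (\ref{Snm}) and setting $\phi^*_A=0$ gives the local BRST-invariant action $S^\Psi=\frac12(\phi,F\phi)+\bs\Psi$, where
\[
\bs\Psi=\big(b_1,Au_0-\tfrac\xi2b_1\big)+\sum_{g\ge1}\Big[(b_{g+1},Au_g-y_g)+(-1)^g(\overline C_g,\chi RC_g+By_g)\Big].
\]
We pass to $y_g'=y_g-Au_g$ and $b'_{g+1}=b_{g+1}-(-1)^gB^\dagger\overline C_g$. This change of variables is local and has unit Jacobian. By (\ref{AB}) the quantum action becomes
\begin{equation}\label{SPsi}
S^\Psi=\tfrac12(\phi,F\phi)+(b_1,Au_0)-\tfrac\xi2(b_1,b_1)+\sum_{g\ge1}\Big[(-1)^g(\overline C_g,\Delta u_g)-(b'_{g+1},y'_g)\Big].
\end{equation}
The transformations (\ref{brst}) also have unit Jacobian, so the generating functional obeys the usual Ward identity:
\[
Z[j,\phi^*]=\int d\phi\;e^{\frac i\hbar\left[S^\Psi+(\bs\phi^A,\phi^*_A)+(\phi^A,j_A)\right]},\qquad
\Big(j_A,\frac{\delta_rZ}{\delta\phi^*_A}\Big)=0 .
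\]

\paragraph{Green's functions.} Let $l_0\ne0$. The operator $\chi^2$ raises $n$ and commutes with $M$. Hence all the ghost operators $\Delta$ are invertible exactly when (\ref{adm}) holds, and then
\begin{equation}\label{Dinv}
\Delta^{-1}=\sum_{0\le m<k/2}(-\chi^2)^mM^{-m-1}.
\end{equation}
Assume (\ref{adm}), extend $F$ by zero to $\cE_0$, and put $H=B\Delta^{-1}$ and $P=1-HA$. Then $AH=1$, $FH=0$, $AP=0$ and $PB=0$.

The map $B:\cE_1\to RE_1\oplus\cE_2$ is injective by (\ref{AB}). The two spaces have equal dimension, because (\ref{RK2}) makes the complex
\begin{equation}\label{cplx}
0\to E_k\xrightarrow{R}\dots\xrightarrow{R} E_1\xrightarrow{R} RE_1\to0
\end{equation}
exact. So $B$ is onto. The image of $1-F/l_0$ lies in $RE_1\oplus\cE_2$, whence $PF=l_0P$ and $FP^\dagger=l_0P^\dagger$. Direct multiplication now verifies that the kinetic matrix of $(u_0,b_1)$ has the inverse
\begin{equation}\label{inv}
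\begin{pmatrix}F&A^\dagger\\ A&-\xi\end{pmatrix}^{-1}
=\begin{pmatrix}l_0^{-1}PP^\dagger+\xi HH^\dagger&H\\ H^\dagger&0\end{pmatrix}.
\end{equation}
If $\pi_n$ is the projection onto $E_n$, then $\pi_0H=RM^{-1}\pi_1$ and $\pi_0P=(1-RM^{-1}\chi)\pi_0$. The Green's function of the HS field is therefore
\begin{equation}\label{G}
G=\frac1{l_0}\big(1-RM^{-1}\chi\big)\big(1-\chi^\dagger M^{-1}K\big)+\xi\,RM^{-2}K .
\end{equation}
Its tensor form is the ghost-free block of $G\Pi$, with $\Pi$ and $M^{-1}$ given by (\ref{Pi}) and (\ref{Minv}). In the Feynman gauge $(\alpha,\beta,\xi)=(1,0,1)$ it reduces to $G=1/l_0$.

\paragraph{Vacuum functional.} We use the torsion argument of Schwarz \cite{Schwarz} at fixed real $p$. Let $A_0$ be the restriction of $A$ to $\im B$. In the orthogonal decomposition $\cE_0=\im F\oplus\im B$, the kinetic matrix in (\ref{inv}) has determinant $|\det A_0|^2$ times a factor independent of $\alpha,\beta,\xi$.

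The map $A_0$ is $R+\chi$, acting from the even to the odd part of (\ref{cplx}). The operator $\sigma=\chi M^{-1}$ is a contracting homotopy of this complex. If $\sigma'$ is another one, then
\[
(R+\sigma')(R+\sigma)=1+(\sigma'-\sigma)R+\sigma'\sigma .
\]
The second term squares to zero and the third raises $n$, so the determinant is $1$. Hence $\tau=\det(R+\sigma)$ does not depend on $\sigma$. On the even part we have $A_0=\Lambda(R+\sigma)\Lambda^{-1}$, where $\Lambda=M^{\lceil n/2\rceil}$ in degree $n$. Thus
\[
\det A_0=\tau\prod_{n\ge1}\big(\det M|_{E_n}\big)^{(-1)^{n+1}\lceil n/2\rceil}.
\]
The space $E_n$ occurs in $\lceil n/2\rceil$ of the ghost terms of (\ref{SPsi}), each of parity $n$. Their determinants therefore cancel this product in the Berezinian.

We may thus evaluate the Berezinian in the Feynman gauge. There $\Delta=l_0$, and eliminating $b_1$ gives $F+A^\dagger A=l_0$ on $\cE_0$. Each $E_n$ then appears $n+1$ times with kinetic operator $\pm l_0$. By (\ref{sdim}) the Berezinian has modulus $|l_0|^{n_\lambda}$.

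\paragraph{Current exchange.} For a conserved source $j\in E_0$, $Kj=0$, formula (\ref{G}) gives $(j,Gj)=(j,j)/l_0$. We evaluate the numerator at real null $p\neq0$ by the quartet argument \cite{KO}. Choose a null $\bar p$ with $p\cdot\bar p=1$, and let $\bar l_i=\bar p\cdot a_i$. The operator $\{D_+,\cP_i^+\bar l_i+\bar l_i^+\cP_i\}$ counts the light-cone and ghost oscillators.

Since $D_+j=0$ and $D_+^2=0$, it follows that $j=j_\perp+D_+v$, where $j_\perp$ contains only the $d-2$ transverse oscillators. Hence $(j,j)=\langle j_\perp|j_\perp\rangle\ge0$. The vector $L_{ij}j_\perp$ is both transverse and $D_+$-exact, so it vanishes. Conversely, every transverse traceless tensor of type $\lambda$ is a conserved source. This completes the proof of the main result.

\medskip\noindent\textbf{Statement 2.} \emph{Let $\lambda$ satisfy (\ref{phys}) and let $\xi\in\mathbb R$. The local BRST-invariant action (\ref{SPsi}) is non-degenerate at $p^2\ne0$ if and only if (\ref{adm}) holds. In that case:}
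\begin{enumerate}
\item[(a)] \emph{its Green's functions are (\ref{Dinv}), (\ref{inv}) and (\ref{G});}
\item[(b)] \emph{the Berezinian of its kinetic matrix has modulus $|p^2|^{n_\lambda}$, as for $n_\lambda$ real scalars;}
\item[(c)] \emph{the exchange between conserved sources is gauge independent, and its residue is the positive norm on the representation $\lambda$ of $O(d-2)$.}
\end{enumerate}

\noindent\textbf{Remarks:} 1. Let $\lambda=(s)$, $s\ge2$, and denote the second parameter of \cite{BR} by $\beta_0$. In our signature the Faddeev--Popov operator of \cite{BR} is
\[
l_0-\frac{\beta_0}{2s+d-4}\Big[(2s+d-6)\,l_1^+l_1-(a^+\!\cdot a^+)\,l_1^2\Big].
\]
On traceless tensors of rank $s-1$ the bracket equals $(s-1)(s+d-4)l_0-W$. A covariant first-order map $E_0\to E_1$ has two coefficients, which are fixed by $\chi R$. So the gauge of \cite{BR} is (\ref{chi}) with $\beta=\beta_0/(2s+d-4)$ and $\alpha=1-(s-1)(s+d-4)\beta$. By (\ref{adm}) it is inadmissible at exactly $s-1$ values,
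\begin{equation}\label{bad}
\beta_0=\frac{2s+d-4}{(s-1-r)(s+r+d-4)},\qquad r=0,\dots,s-2 .
\end{equation}

2. For the hook $\lambda=(2,1)$ and $\alpha=1$, the inadmissible values of $-1/\beta$ are $d-2$, $2(d-3)$ and $2(d-1)$.

3. Massive fields with $h_1+h_2\le d-1$ are obtained by dimensional reduction \cite{SZ,Chek}. Replace $d$ by $d+1$ and $p$ by $(p,m)$, and let the reality involution fix the extra oscillators. All the identities above are algebraic in $p$. Hence Statements 1 and 2 hold with $l_0=p^2+m^2$ and little group $O(d-1)$.

\section{Degeneracy of the antibracket and Weyl-like symmetries}\label{weyl}

We now drop (\ref{phys}) and assume only $h_1\le d$, without which there is no Lorentz tensor of type $\lambda$. The operators $R$, $K$, $F$ are defined as before. Let $\mathcal R$ be the kernel of the scalar product on $\cH$. It is an $osp(d|2)$ submodule, and the antibracket of (\ref{SC}) exists exactly when $\mathcal R=0$.

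The Labastida action $\frac12(\phi,F\phi)$ is invariant under arbitrary shifts $\delta\phi(x)\in\mathcal R\cap E_0$. These are pure traces, and they are what we call Weyl-like symmetries, following \cite{CFMS}. The Lagrangian equations state only that $F\phi\in\mathcal R$.

\medskip\noindent\textbf{Statement 3.} \emph{Let $h_1\le d$.}
\begin{enumerate}
\item[(a)] \emph{Non-zero Labastida tensors of type $\lambda$ exist, equivalently $\cH\ne0$, if and only if}
\begin{equation}\label{ex}
h_2+h_3\le d\qquad\text{or}\qquad h_1+h_4\le d .
\end{equation}
\item[(b)] \emph{Assume (\ref{ex}). Then $\mathcal R\ne0$, equivalently $\mathcal R\cap E_0\ne0$, if and only if}
\begin{equation}\label{deg}
h_1+h_2\ge d\quad\text{and}\quad h_a+h_b\ne d+a+b-4\ \text{ for all }1\le a<b<\infty .
\end{equation}
\item[(c)] \emph{Assume (\ref{ex}) and $h_1<d$. The Lagrangian equations are equivalent to $F\phi=0$ if and only if (\ref{deg}) fails.}
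\end{enumerate}

In terms of (\ref{not}), condition (\ref{ex}) says that $x_2+x_3<0$ or $x_1+x_4<0$. Condition (\ref{deg}) says that $x_1+x_2>0$ and that no two entries of $x$ sum to zero. For one row, the structure of $\cH$ is known from harmonic analysis on superspace \cite{Coul}. The use of even sign changes of $x$ is familiar from the block theory of the Brauer algebra \cite{CDM}, which also governs orthosymplectic tensors \cite{CH}.

\paragraph{Ghost-free components.} Every non-zero submodule of $\cF_\lambda$ contains an $sl(2)$ singlet with non-zero ghost-free part. Indeed, let $f$ be a non-zero component with the least number of ghost oscillators occurring in the submodule. Applying $\Gamma^\mu_\pm$ and using minimality gives $a_i^{+\mu}\eta_if=a_i^{+\mu}\cP_if=0$. The matrix of indeterminates $a_i^{+\mu}$ has rank $k\le d$. So $\eta_if=\cP_if=0$, and $f$ is ghost-free. Projection onto singlets preserves the ghost-free part. Applied to $\cH$ and $\mathcal R$, this gives the two equivalences stated in (a) and (b).

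\paragraph{Column realization.} The space $\mathcal R=\cH\cap\sum\im L_{ij}^+$ consists of the tensors over $V$ that are both traceless and pure traces. This description does not depend on how the Young symmetry is realized, so we may use columns. Fix $q\geq4$ with $q>s_1$ and $x_1+x_q<0$. Take anticommuting $\psi_a^\mu$ and commuting $z_a,\tilde z_a$ for $a=1,\dots,q$. Insertion of the metric and the trace are
\begin{gather*}
e_{ab}=\psi_a\cdot\psi_b+\omega_{ab},\qquad f_{ab}=\tau_{ab}-\bar\omega_{ab},\\
\tau_{ab}=\partial_{\psi_b}\!\cdot\partial_{\psi_a},\qquad
\omega_{ab}=z_a\tilde z_b-z_b\tilde z_a,\qquad
\bar\omega_{ab}=\partial_{z_a}\partial_{\tilde z_b}-\partial_{z_b}\partial_{\tilde z_a}.
\end{gather*}
They generate the Howe dual algebra $so(2q)\supset gl(q)$ \cite{Howe}. Let $V_\lambda$ be the $gl(q)$ module of highest weight $(h_1,\dots,h_q)$. Then $\cH$ consists of the highest vectors of copies of $V_\lambda$ annihilated by all $f_{ab}$. These are highest vectors of $so(2q)$ with $\rho$-shifted weight $(x_1,\dots,x_q)$.

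The $Sp(2)$ invariants of $z,\tilde z$ are generated by the $\omega_{ab}$, subject only to the Pl\"ucker relations \cite{Weyl}. Hence a singlet $\Phi$ is specified by the linear map $m\mapsto m(\bar\omega)\Phi|_{z=\tilde z=0}$ on polynomials $m$ modulo these relations. Tracelessness says that this map is $m\mapsto m(\tau)\varphi$, where $\varphi$ is the ghost-free part. So $\varphi$ extends to an element of $E_0$, uniquely, if and only if
\begin{equation}\label{Pf}
(\tau_{ab}\tau_{ce}-\tau_{ac}\tau_{be}+\tau_{ae}\tau_{bc})\varphi=0\qquad\text{for all }a<b<c<e .
\end{equation}
This is Labastida's constraint that the double trace symmetrized over its four indices vanishes.

\paragraph{Sufficiency of (\ref{ex}).} Let $h_2+h_3\le d$. Then $O(d)$-traceless polynomials in $\psi$ with columns $(h_2,h_3,\dots)$ exist \cite{Weyl}. Their products with polynomials of degree $h_1$ in $z$ are annihilated by all $f_{ab}$. By the Pieri rule these products contain a copy of $V_\lambda$, and this copy is independent of $\tilde z$.

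Let $h_1+h_4\le d$. Choose linearly independent, mutually orthogonal $v_1,\dots,v_{h_1}\in\mathbb C^d$, the first $h_4$ null and the others of unit length. The highest vector
\begin{equation}\label{phil}
\varphi_\lambda=\prod_a\prod_{m\le h_a}v_m\cdot\psi_a
\end{equation}
is annihilated by $\tau_{ab}$ whenever $b\ge4$. It therefore satisfies (\ref{Pf}).

\paragraph{Necessity of (\ref{ex}).} Suppose that (\ref{ex}) fails and that a highest vector $\varphi\ne0$ satisfies (\ref{Pf}). Failure of (\ref{ex}) means $\kappa>|\ell|$, where
\[
\kappa=h_1+h_2+h_3+h_4-2d,\qquad \ell=h_1-h_2-h_3+h_4 .
\]
Use an orthonormal basis of $\mathbb C^d$ and the positive product in which $\partial_\psi$ is adjoint to $\psi$. Consider the sphere $S^5$ of antisymmetric $4\times4$ matrices with
\[
X_{34}=\bar X_{12},\quad X_{24}=-\bar X_{13},\quad X_{23}=\bar X_{14},\quad |X_{12}|^2+|X_{13}|^2+|X_{14}|^2=1 .
\]
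These matrices are unitary and have Pfaffian $1$. The operators $U_X=\sum_{a<b}X_{ab}\,\psi_a\cdot\psi_b$ and $\bar U_X=\sum_{a<b}\bar X_{ab}\tau_{ab}$ generate an $sl(2)$ under which $\varphi$ has weight $\kappa$. Let $w_X=\exp\frac\pi2(U_X-\bar U_X)$ be its Weyl element. Put $\theta(X)=X_{14}^{\ell}$ for $\ell\ge0$ and $\theta(X)=\bar X_{14}^{-\ell}$ otherwise. We evaluate in two ways
\[
I=\int_{S^5}\theta(X)\,w_X\varphi\;dX .
\]

First, $w_X\varphi=\sum_m\gamma_mU_X^m\bar U_X^{\kappa+m}\varphi$ with constants $\gamma_m$. Indeed, on the weight $\kappa$ line of the irreducible module of highest weight $\kappa+2i$, the $m$-th operator is non-zero exactly for $m\le i$. The $\gamma_m$ are thus fixed by a triangular system. By (\ref{Pf}), $\bar U_X^{\kappa+m}\varphi$ is a harmonic polynomial of degree $\kappa+m$ on $\mathbb R^6$. It is orthogonal on $S^5$ to the entries of $\theta\,U_X^m$, which have the smaller degree $|\ell|+m$. Hence $I=0$.

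Second, $w_X\psi_aw_X^{-1}=-\bar X_{ab}\partial_{\psi_b}$, and $w_X1$ does not depend on $X$ because the Pfaffian is $1$. Let $X_0$ be the point with $X_{14}=1$. Then $w_{X_0}^{-1}w_X$ is the rotation of the first four columns by $-\bar XX_0\in SU(4)$. The leading principal minors of this matrix are $\bar X_{14}$, $|X_{13}|^2+|X_{14}|^2$, $X_{14}$ and $1$. Since $\varphi$ is a highest vector,
\[
\langle w_{X_0}\varphi|w_X\varphi\rangle=\|\varphi\|^2\,\bar X_{14}^{\,h_1-h_2}\big(|X_{13}|^2+|X_{14}|^2\big)^{h_2-h_3}X_{14}^{\,h_3-h_4}.
\]
After multiplication by $\theta$ this is positive almost everywhere. Hence $I\ne0$, a contradiction. Part (a) is proved.

\paragraph{Necessity of (\ref{deg}).} Let $0\ne v\in\mathcal R$. The centre of $U(so(2q))$ preserves the polynomial degree, so the polynomials split into its generalized eigenspaces. Since $v\in\sum\im e_{ab}$, the eigenspace of $v$ contains vectors of lower degree. Its lowest-degree part contains an $so(2q)$ highest vector, of some type $\mu$ with $|\mu|<|\lambda|$. By Harish-Chandra's theorem, $x(\mu)$ is obtained from $x$ by a permutation and an even number of sign changes. Because $|\mu|<|\lambda|$, the changed entries have positive sum.

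This is impossible if $x_1+x_2<0$, since then any two entries have negative sum. Suppose instead that $x_a+x_b=0$ for some $a<b$. The entries of $x(\mu)$ are distinct, so both of these signs are changed or neither is, and we may disregard them. If $x_2+x_3<0$, then $a=1$. If $x_1+x_4<0$, then $b\le3$. In both cases any two remaining entries have negative sum, which is again a contradiction.

\paragraph{Sufficiency of (\ref{deg}).} We first construct a singular vector. Suppose that $r=x_a+x_b>0$, and that removing $r$ boxes from each of the columns $a,b$ leaves a diagram $\mu$. Then $x(\mu)$ has $-x_b,-x_a$ in place of $x_a,x_b$. Consider the generalized Verma module $\mathbb C[e]\otimes V_\mu$, graded by the degree in $e$.

By the Littlewood--Richardson rule, degree $r$ contains $V_\lambda$ once. Degree $r-1$ contains $V_{\lambda^-}$ once, where $\lambda^-$ is $\lambda$ with one box removed from each of the two columns. All types in the module contain $\mu$, so no other type in degree $r-1$ is connected with $V_\lambda$ by the operators $e$ or $f$. Multiplication by $e$ from $V_{\lambda^-}$ to $V_\lambda$ is non-zero, because the $e$'s generate the module. On $V_\lambda$ the composition $\sum e_{a'b'}f_{a'b'}$ is proportional to the difference of Casimir eigenvalues, $|x(\mu)|^2-|x|^2=0$. Hence all the $f$'s annihilate this $V_\lambda$.

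A traceless copy of $V_\mu$ defines a map from the Verma module to the polynomials. If $V_\lambda$ has non-zero image, its highest vector lies in $\mathcal R$. There are two cases.

\emph{Case $x_2+x_3<0$.} Take $a=1$ and the largest $b$ with $x_1+x_b>0$. By (\ref{deg}), $x(\mu)$ is strictly decreasing, so $\mu$ is a diagram. Use the $\tilde z$-independent copy of $V_\mu$ constructed above. The first column grows by $r$, so the highest vector of $V_\lambda$ has the form $e_{1a_1}\cdots e_{1a_r}u^{a_1\dots a_r}$, with a non-zero symmetric $V_\mu$-valued $u$. At $\tilde z_1=0$, the part of its image of degree $r$ in $\tilde z$ is $z_1^r\,\tilde z_{a_1}\cdots\tilde z_{a_r}u^{a_1\dots a_r}\ne0$.

\emph{Case $x_2+x_3>0$.} Now $x_1+x_4<0$. Take $(a,b)=(2,3)$. Then $x(\mu)=(x_1,-x_3,-x_2,x_4,\dots)$ is strictly decreasing. Use the traceless extension of the vector $\varphi_\mu$ of (\ref{phil}). Set $z=\tilde z=0$, and project $\mathbb C^d$ onto the span of the $v_m$ along the dual null vectors and the remaining orthogonal directions. This commutes with $gl(q)$. It sends the image of $e_{23}^r\otimes\varphi_\mu$ to
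\[
\Big(\sum_{h_4<m\le h_1}(v_m\cdot\psi_2)(v_m\cdot\psi_3)\Big)^r\varphi_\mu .
\]
This is non-zero, since the indices $h_2-r<m\le h_2$ are vacant in both columns. It is a highest vector of type $\lambda$, since the first column is full and the other raising operators commute with $e_{23}$. So the unique copy of $V_\lambda$ has non-zero image. Part (b) is proved.

\paragraph{Field equations.} If $\mathcal R=0$, the Lagrangian equations are $F\phi=0$. Otherwise take $0\ne v\in\mathcal R\cap E_0$. Every plane wave $ve^{ipx}$ solves them. In the row realization, choose real values of the $k$ vectors $a_i^+$ which span a non-degenerate subspace and at which the ghost-free part of $v$ is non-zero. For $k<d$ there is a non-null $p$ orthogonal to all of them. At this point $l_i^+=0$, and (\ref{Lab}) gives $Fv=p^2v\ne0$. This proves (c).

\medskip\noindent\textbf{Remarks:} Condition (\ref{deg}) contains both families of \cite{CFMS,Camp}: the diagrams $(s,\dots,s,2)$ with $k$ rows in $d=2k$, and the two-column diagrams with $h_1<d\le h_1+h_2$. It also gives further cases. For example, in $d=4$ the complete list with at most three rows is
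\[
(s,2)_{s\ge2},\quad(2,1,1),\quad(2,2,1),\quad(2,2,2),\quad(s,3,1)_{s\ge3},\quad(s,3,3)_{s\ge3}.
\]

\section{Conclusion}\label{concl}

The quantum action (\ref{SPsi}) extends the free TS construction of \cite{BR} to massless and massive bosonic fields of every Young symmetry. The main ingredient is the gauge operator (\ref{chi}), whose Faddeev--Popov operator is the same Poincar\'e Casimir operator at all stages of reducibility. It yields the exact admissibility condition (\ref{adm}) and the Green's function (\ref{G}). For TS fields it inverts the kinetic operator of \cite{BR} and shows that the values (\ref{bad}) must be excluded.

We have also determined when the constrained BRST--BV formulation itself is defined. The fields exist under (\ref{ex}). The antibracket then degenerates, and Weyl-like symmetries appear, exactly under (\ref{deg}). This never happens for a diagram satisfying (\ref{phys}).

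These results concern free bosonic fields in flat space. Half-integer spins, (anti-)de Sitter backgrounds and interactions are not treated here.

\end{document}
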